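\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{itemsep=.3em,label=\normalfont(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ind}{\mathbf 1}
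\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[HAM with rough noise: a short proof]
{Hyperbolic Anderson model with time-independent rough noise:
a short proof of solvability and exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the one-dimensional hyperbolic Anderson model in the Skorokhod
sense, with time-independent Gaussian noise of spectral density
$(2\pi)^{-1}|\xi|^{1-2H}$, $H<1/2$. Wang, Xia and Zheng recently proved that
it is solvable exactly when $H>-1/4$, and found the leading constant in the
joint large-time and high-moment asymptotics of $\log\|u(t,x)\|_p$. We give a
shorter and more elementary proof of both theorems in the full range. The
sharp constant in the upper bound comes from linearizing a Hilbert norm on
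successive time blocks. No large deviation principle and no compactification
of Brownian occupation measures is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the hyperbolic Anderson model (HAM)
\begin{equation}\label{ham}
\begin{dcases}
 \partial_t^2u(t,x)=\partial_x^2u(t,x)+u(t,x)\diamond\dot W(x),
 & t>0,\ x\in\R,\\
 u(0,x)=1,\qquad \partial_tu(0,x)=0, & x\in\R,
\end{dcases}
\end{equation}
in which $\diamond$ is the Wick product and the noise does not depend on time.
Throughout, $H<1/2$, and $W$ is the centered Gaussian process indexed by the
real Schwartz space $\cS(\R)$ with
\begin{equation*}
 \E[W(\phi)W(\psi)]=\int_\R\wh\phi\,\ov{\wh\psi}\,d\mu,
 \qquad
 \mu(d\xi)\coloneqq\frac{|\xi|^{1-2H}}{2\pi}\,d\xi,
 \qquad
 \wh\phi(\xi)\coloneqq\int_\R e^{ix\xi}\phi(x)\,dx.
\end{equation*}
With $G_t=\frac12\ind_{(-t,t)}$, the equation is read in the mild form
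\begin{equation}\label{mild}
 u(t,x)=1+\delta(\Psi_{t,x}),\qquad
 \Psi_{t,x}(y)\coloneqq\int_0^tG_{t-s}(x-y)u(s,y)\,ds,
\end{equation}
where $\delta$ is the Skorokhod integral; see Definition~\ref{def_sol}.

Exact moment asymptotics for time-independent noise were first obtained by
Balan, L.~Chen and X.~Chen \cite{BCC22}, for white noise and for a class of
nonnegative covariances. The solvability theory of \cite{CDST25} also assumes
nonnegativity, which fails when $H<1/2$. In this rough regime, Balan and Yuan
\cite{BY24} constructed the solution for $H>1/4$. Wang, Xia and Zheng
\cite{WXZ26} then found the optimal range of $H$ and the exact asymptotics
throughout that range. At the same time, Balan, L.~Chen and J.~Wang
\cite{BCW26} obtained exact asymptotics for Riesz covariances in space and
time, using a complex Gaussian potential and Gaussian isoperimetry. Their
covariances are positive, so their theorem does not cover \eqref{ham}. To our
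knowledge, \cite{WXZ26} contains the only previous proof of the results below.

\subsection{Main results}

The following two theorems are Theorems~1.1 and~1.2 of \cite{WXZ26}. Our
contribution is the proof, which uses no result of that paper. We write
$\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\cH$ for the Hilbert space of
the noise.

\begin{theorem}\label{thm_ham}
Let $H<1/2$. Equation \eqref{ham} has a unique Skorokhod random-field solution
if $H>-1/4$, and has none if $H\le-1/4$.
\end{theorem}

For $\kk>0$, put
\begin{equation}\label{def_G}
 \sfG_H(\kk)\coloneqq\sup\big\{\kk\|g^2\|_\cH-\|g'\|_{L^2}^2\,\colon\,
 g\in W^{1,2}(\R),\ \|g\|_{L^2}=1\big\},
 \qquad \sfG_H\coloneqq\sfG_H(1),
\end{equation}
and define
\begin{equation*}
 t_{p,H}\coloneqq(p-1)^{\frac1{2H+1}}\,t^{\frac{2H+2}{2H+1}},
 \qquad
 \sfK_H\coloneqq\frac{2H+1}{2}
 \bigg(\frac{\sqrt{\sfG_H}}{1+H}\bigg)^{\frac{2H+2}{2H+1}}.
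\end{equation*}

\begin{theorem}\label{thm_mom}
Let $-1/4<H<1/2$. For each $\eps>0$ there is $C_{H,\eps}<\infty$ such that the
solution of \eqref{ham} satisfies
\begin{equation}\label{mom_bounds}
 \tfrac12\exp(\sfK_Ht_{p,H})\le\|u(t,x)\|_p
 \le C_{H,\eps}\exp\big((\sfK_H+\eps)t_{p,H}\big)
\end{equation}
for all $t\ge0$, $x\in\R$ and $p\in[2,\infty)$. In particular, all moments are
finite, and
\[
 \lim_{t_{p,H}\to\infty}\frac{\log\|u(t,x)\|_p}{t_{p,H}}=\sfK_H
\]
jointly in $p\ge2$ and $t>0$.
\end{theorem}

\subsection{Proof strategies and remarks}

The Fourier--Laplace transform of the $n$th chaos kernel is, up to a factor
$(1-i\om)^{-1}$, the product
\begin{equation}\label{def_Phi}
 \Phi_{n,\om}(\xi)\coloneqq\prod_{k=1}^n\frac1{(1-i\om)^2+\eta_k^2},
 \qquad \eta_k\coloneqq\xi_1+\dots+\xi_k,\quad \om\in\R.
\end{equation}
All our upper bounds come from estimates on this function.

\smallskip
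\noindent$\bullet$ {\bf Solvability.}
One pointwise inequality bounds the squared $L^2(\mu^{\otimes n})$ norm of
$\Phi_{n,\om}$ by the $n$th power of a one-dimensional integral, which is
finite when $H>-1/4$ (Lemma~\ref{lem_res}). This gives existence. The same
lemma later disposes of large spatial frequencies and of large $|\om|$. For
$H\le-1/4$ the symmetrization of $\Phi_{2,0}$ has infinite norm, which excludes
a solution.

\smallskip
\noindent$\bullet$ {\bf Moment asymptotics.}
For the lower bound we pair $u$ with the Wick exponential of a multiple of
$g^2$, where $g$ is a trial function in \eqref{def_G}. For the upper bound we
need the exact exponential rate of the symmetrization of $\Phi_{n,\om}$,
uniformly in $\om$. We express it through two Brownian paths and use three
observations.
\begin{enumerate}
\item The temporal frequency $\om$ enters the Brownian formula only through a
phase and a factor that does not depend on $n$ (Lemma~\ref{lem_kac}).
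\item The spatial frequencies $|\xi|>R$ cost a small power of $R$, as one sees
by applying Lemma~\ref{lem_res} to a slightly rougher noise.
\item What remains is a Hilbert norm of the occupation measure. Up to a bounded
error, its increment over a time block is at most $\int V(B_s)\,ds$, where the
potential $V$ is known at the start of the block. The Feynman--Kac formula then
gives the sharp rate (Lemma~\ref{lem_exp}).
\end{enumerate}

\begin{remark}[Comparison with the original proof]
Observation (iii) replaces the compactification and the large deviation
principle of Mukherjee and Varadhan \cite{MV16}, on which
\cite[Lemma~3.4]{WXZ26} rests. Observation (i) replaces the comparison of
temporal frequencies in \cite[Lemma~5.5]{WXZ26}. Lemma~\ref{lem_res} and
observation (ii) replace the two expansions into monomials in
\cite[Lemmas~3.3 and~4.1]{WXZ26}. We also do without the limiting Brownian
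functional, the dual space of $\cH$, exponential decay of eigenfunctions, and
Mittag-Leffler asymptotics. Beyond elementary analysis, our only inputs are the
facts on Wiener chaos listed in Section~\ref{ss_chaos} and the Feynman--Kac
formula for bounded potentials.
\end{remark}

\begin{remark}[Borrowed ideas]
We keep the overall plan of \cite{WXZ26}: the Laplace transform and
Plancherel's identity in time, the factorization \eqref{factor} and its use to
compare with shifted real resolvents, the two-path formula with a frequency
cutoff, and the ground-state argument for the lower bound.
Lemmas~\ref{lem_var} and~\ref{lem_wave} are adapted from that paper. Testing
against Wick exponentials goes back at least to \cite{Che17,BCC22}. For
$\om=0$, Lemma~\ref{lem_kac} is the usual moment formula at an exponential
time; see \cite{Che07}. Bounding the norm of a sum by inner products with
predictable vectors is a known device for vector-valued martingales and in
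online learning; see Pinelis \cite{Pin94} and Rakhlin and Sridharan
\cite{RS15}. Here we combine it with the Feynman--Kac formula on long blocks.
Another way to handle sign-changing covariances, by comparison with an
Ornstein--Uhlenbeck process, is used in \cite{HLN16}.
\end{remark}

\noindent$\bullet$ {\bf Organization of the paper.}
Section~\ref{sec_prelim} sets up the framework and proves the deterministic
estimates. Section~\ref{sec_occ} contains the Brownian argument.
Theorems~\ref{thm_ham} and~\ref{thm_mom} are proved in
Sections~\ref{sec_solv} and~\ref{sec_mom}.

\section{Preliminaries}\label{sec_prelim}

We set
\[
 a\coloneqq1-2H,\qquad q(x)\coloneqq\frac1{1+x^2},
\]
so that $-1/4<H<1/2$ means $0<a<3/2$. For a function $F$ of $n$ variables,
$\wt F$ is its average over all permutations of the variables, and $\|F\|_\mu$
is its norm in $L^2(\mu^{\otimes n})$. Symmetrization is a contraction in
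$L^2(\nu^{\otimes n})$ for every $\sigma$-finite measure $\nu$. The letter $C$
denotes constants that never depend on $n,t,x,p$ or $\om$.

\subsection{The Gaussian Hilbert space and the variational constant}

The Fourier transform identifies $\cH^{\otimes n}$ with the space of
$F\in L^2(\mu^{\otimes n})$ such that $F(-\xi)=\ov{F(\xi)}$. For real
$f\in L^1(\R^n)$ we put
$\|f\|_{\cH^{\otimes n}}=\|\wh f\|_\mu\in[0,\infty]$, and we regard $f$ as an
element of $\cH^{\otimes n}$ when this number is finite.

To $h\in\cS(\R)$ we attach the potential
\[
 V_h(y)\coloneqq\int_\R e^{-iy\xi}\,\wh h(\xi)\,\mu(d\xi).
\]
It is real and smooth, has bounded derivatives, belongs to $L^2(\R)$, and
vanishes at infinity. For real $f\in L^1(\R^n)$, Fubini's theorem gives
\begin{equation}\label{pairing}
 \int_{\R^n}f(y)\prod_{j=1}^nV_{h_j}(y_j)\,dy
 =\int_{\R^n}\ov{\wh f(\xi)}\prod_{j=1}^n\wh h_j(\xi_j)\,\mu^{\otimes n}(d\xi).
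\end{equation}
When $f\in\cH^{\otimes n}$, this is
$\langle f,h_1\otimes\dots\otimes h_n\rangle_{\cH^{\otimes n}}$.

\begin{lemma}\label{lem_var}
Let $-1/4<H<1/2$. Then $0<\sfG_H<\infty$, and the supremum in \eqref{def_G} may
be restricted to $g\in C_c^\infty(\R)$. With
$\rho\coloneqq\sfG_H^{(1+H)/2}$, we have
\begin{equation}\label{G_scale}
 \sfG_H(\kk)=(\rho\kk)^{\frac2{1+H}},\qquad\kk>0,
\end{equation}
and, for $t>0$ and $p\ge2$,
\begin{equation}\label{K_var}
 \sup_{\kk>0}\Big\{t\sqrt{\sfG_H(\kk)}-\frac{\kk^2}{2(p-1)}\Big\}
 =\sfK_H\,t_{p,H}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $g$ by $\sqrt\ld\,g(\ld\,\cdot)$ preserves $\|g\|_{L^2}$, multiplies
$\|g^2\|_\cH$ by $\ld^{1-H}$, and multiplies $\|g'\|_{L^2}^2$ by $\ld^2$. Small
$\ld$ gives $\sfG_H>0$, and $\ld=\kk^{1/(1+H)}$ gives
$\sfG_H(\kk)=\kk^{2/(1+H)}\sfG_H$. Since $|\xi|^a\le1+\xi^2$ and $W^{1,2}(\R)$
is an algebra, the map $g\mapsto g^2$ is continuous from $W^{1,2}(\R)$ to
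$\cH$, with $\|g^2\|_\cH\le C(\|g\|_{L^2}^2+\|g'\|_{L^2}^2)$. Hence
$C_c^\infty(\R)$ suffices, and $\sfG_H(1/C)\le1$, so $\sfG_H<\infty$. Finally,
differentiation shows that the supremum in \eqref{K_var} is attained when
$\kk^2/(p-1)$ equals $y\coloneqq2\sfK_Ht_{p,H}/(2H+1)$. Its value is
$(1+H)y-y/2=\sfK_Ht_{p,H}$.
\end{proof}

\subsection{A deterministic wave equation with potential}

For $n\ge1$, with $(s_{n+1},y_{n+1})=(t,x)$, let
\[
 f_{n,t,x}(y_1,\dots,y_n)\coloneqq\int_{0<s_1<\dots<s_n<t}
 \prod_{j=1}^nG_{s_{j+1}-s_j}(y_{j+1}-y_j)\,ds_1\cdots ds_n.
\]
This function is nonnegative, bounded and compactly supported, and its integral
is $t^{2n}/(2n)!$. Hence, for $h\in\cS(\R)$, the series
\begin{equation}\label{picard}
 w_h(t,x)\coloneqq1+\sum_{n\ge1}\int_{\R^n}f_{n,t,x}(y)\prod_{j=1}^nV_h(y_j)\,dy
\end{equation}
converges uniformly on every strip $[0,T]\times\R$. By Picard iteration in the
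backward light cone, it is the only locally bounded solution of
\begin{equation}\label{wave}
 w(t,x)=1+\int_0^t\!\int_\R G_{t-s}(x-y)V_h(y)w(s,y)\,dy\,ds.
\end{equation}
Differentiating \eqref{wave} twice shows that $w_h$ is $C^2$, with derivatives
bounded on strips, and that $\partial_t^2w_h=\partial_x^2w_h+V_hw_h$,
$w_h(0,\cdot)=1$, $\partial_tw_h(0,\cdot)=0$.

For a bounded real function $V$, put
\[
 \Ld(V)\coloneqq\sup\Big\{\int_\R Vg^2\,dx-\|g'\|_{L^2}^2\,\colon\,
 g\in W^{1,2}(\R),\ \|g\|_{L^2}=1\Big\}.
\]

\begin{lemma}\label{lem_wave}
If $\Ld\coloneqq\Ld(V_h)>0$, then
$\sup_x|w_h(t,x)|\ge\cosh(t\sqrt\Ld)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Take a maximizing sequence $g_k$ for $\Ld$; replacing $g_k$ by $|g_k|$, we may
assume $g_k\ge0$. It is bounded in $W^{1,2}(\R)$, so a subsequence converges
weakly and locally uniformly to some $\psi\ge0$ with $\|\psi\|_{L^2}\le1$.
Since $V_h$ vanishes at infinity,
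\[
 \Ld\le\int_\R V_h\psi^2\,dx-\|\psi'\|_{L^2}^2\le\Ld\|\psi\|_{L^2}^2.
\]
Thus $\psi$ is a maximizer, and $\psi''+V_h\psi=\Ld\psi$. In other words,
$\psi=(2\sqrt\Ld)^{-1}e^{-\sqrt\Ld|\cdot|}*(V_h\psi)$. As $V_h\psi\in L^1(\R)$
by Cauchy--Schwarz, $\psi$, $\psi'$ and $\psi''$ are integrable. Integration by
parts now shows that $F(t)=\int_\R\psi(x)w_h(t,x)\,dx$ satisfies $F''=\Ld F$,
$F(0)=\|\psi\|_{L^1}$ and $F'(0)=0$. Therefore
$\|\psi\|_{L^1}\cosh(t\sqrt\Ld)=F(t)\le\|\psi\|_{L^1}\sup_x|w_h(t,x)|$.
\end{proof}

\subsection{Wiener chaos and Skorokhod solutions}\label{ss_chaos}

Let $I_n$ be the $n$th multiple Wiener--It\^o integral. We use the following
standard facts; see \cite[Sections~1.1--1.3]{Nua06} and, for the inequality in
(a), \cite[Corollary~2.8.14]{NP12}.
\begin{enumerate}[label=(\alph*)]
\item Every $F\in L^2(\Omega,\sigma\{W\},\PP)$ is an orthogonal sum
$\sum_{n\ge0}I_n(k_n)$. For $k\in\cH^{\otimes n}$ and $p\ge2$,
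\[
 \|I_n(k)\|_p\le(p-1)^{n/2}\|I_n(k)\|_2
 =(p-1)^{n/2}\sqrt{n!}\,\|\wt k\|_{\cH^{\otimes n}}.
\]
\item The Wick exponentials $\cZ_h=\exp(W(h)-\frac12\|h\|_\cH^2)$,
$h\in\cS(\R)$, are total in $L^2(\Omega,\sigma\{W\},\PP)$. They satisfy
$\E[I_n(k)\cZ_h]=\langle k,h^{\otimes n}\rangle_{\cH^{\otimes n}}$, and
$\E[\delta(v)\cZ_h]=\E[\langle v,h\rangle_\cH\,\cZ_h]$ for $v\in\Dom\delta$.
\item Suppose that $k_n\in\cH^{\otimes n}$ and
$\sum_{n\ge1}n!\|k_n\|_{\cH^{\otimes n}}^2<\infty$. Then
$v=\sum_{n\ge1}I_{n-1}(k_n)$, where $I_{n-1}$ acts on the first $n-1$
variables, belongs to $\Dom\delta\subset L^2(\Omega;\cH)$, and
$\delta(v)=\sum_{n\ge1}I_n(k_n)$.
\end{enumerate}

Our notion of solution is that of \cite[Definition~2.3]{WXZ26}.

\begin{definition}\label{def_sol}
Let $u$ be a jointly measurable, $\sigma\{W\}$-measurable random field on
$[0,\infty)\times\R$, bounded in $L^2(\Omega)$ on compact sets. We call $u$ a
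\emph{Skorokhod random-field solution} of \eqref{ham} if the following hold.
\begin{enumerate}
\item $u(0,x)=1$, and $u(t,x)\to1$ in $L^2(\Omega)$ as $t\downarrow0$. For each
$\varphi\in\cS(\R)$, the Bochner integral
$\int_\R\varphi(x)(u(t,x)-1)\,dx$ exists in $L^2(\Omega)$ for $t>0$, and its
norm is $o(t)$ as $t\downarrow0$.
\item For $t>0$ and $x\in\R$, the function $\Psi_{t,x}$ in \eqref{mild},
defined by an $L^2(\Omega)$-valued Bochner integral, represents through its
Fourier transform an element of $\Dom\delta$.
\item Equation \eqref{mild} holds in $L^2(\Omega)$ for $t>0$ and $x\in\R$.
\end{enumerate}
Solutions that agree almost surely at each $(t,x)$ are identified.
\end{definition}

\begin{lemma}\label{lem_S}
Let $H<1/2$. Every solution $u$ satisfies $\E[u(t,x)\cZ_h]=w_h(t,x)$ for all
$h\in\cS(\R)$. In particular, there is at most one solution.
\end{lemma}

\begin{proof}
The function $\Psi_{t,x}$ is compactly supported and almost surely integrable.
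By \eqref{mild}, (b) and \eqref{pairing},
\[
 \E[u(t,x)\cZ_h]=1+\E\Big[\cZ_h\int_\R\Psi_{t,x}(y)V_h(y)\,dy\Big].
\]
By Fubini's theorem, the locally bounded function $\E[u(t,x)\cZ_h]$ solves
\eqref{wave}, so it equals $w_h$. Uniqueness follows because the $\cZ_h$ are
total.
\end{proof}

\subsection{Analytic estimates}

Since $\wh G_s(\eta)=\sin(s\eta)/\eta$, we have
\[
 \wh f_{n,t,x}(\xi)=e^{ix\eta_n}\int_{0<s_1<\dots<s_n<t}
 \prod_{j=1}^n\frac{\sin((s_{j+1}-s_j)\eta_j)}{\eta_j}\,ds_1\cdots ds_n
 =e^{ix\eta_n}t^{2n}\wh f_{n,1,0}(t\xi).
\]
Consequently, for $t>0$,
\begin{equation}\label{scaling}
 \|f_{n,t,x}\|_{\cH^{\otimes n}}=t^{(1+H)n}\|f_{n,1,0}\|_{\cH^{\otimes n}}.
\end{equation}
The integral above is a convolution in time, and $\sin(s\eta)/\eta$ has Laplace
transform $(z^2+\eta^2)^{-1}$. Hence, with $\Phi_{n,\om}$ as in
\eqref{def_Phi},
\begin{equation}\label{laplace}
 \int_0^\infty e^{-(1-i\om)t}\,\wh f_{n,t,0}(\xi)\,dt
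 =\frac{\Phi_{n,\om}(\xi)}{1-i\om}.
\end{equation}
Both \eqref{scaling} and \eqref{laplace} remain true when $f$ and $\Phi$ are
symmetrized. We shall also use
\begin{equation}\label{factor}
 |(1-i\om)^2+\eta^2|^{-2}=q(\eta+\om)\,q(\eta-\om).
\end{equation}

\begin{lemma}\label{lem_res}
For each $b\in(0,3/2)$ there is $A_b<\infty$ such that, for all $n\ge1$ and
$\om\in\R$,
\[
 \int_{\R^n}|\Phi_{n,\om}(\xi)|^2\prod_{k=1}^n|\xi_k|^b\,d\xi
 \le\big(A_b\,(1+\om^2)^{\frac b2-1}\big)^n.
\]
\end{lemma}

\begin{proof}
Put $r^2=1+\om^2$, $m(\eta)=r^2+\eta^2$ and $\eta_0=0$. Cauchy--Schwarz gives
$r^2(\eta_k-\eta_{k-1})^2\le m(\eta_k)m(\eta_{k-1})$. Since
$m(\eta_0)\le m(\eta_n)$, it follows that
\[
 \prod_{k=1}^n|\xi_k|^b\le\prod_{k=1}^nr^{-b}m(\eta_k)^b.
\]
In the variables $\eta_k$, by \eqref{factor}, the integral is therefore at most
$(r^{-b}J)^n$, where
\[
 J=\int_\R m(\eta)^b\,q(\eta+\om)q(\eta-\om)\,d\eta
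 =\int_\R m(\om+v)^{b-1}q(v)\,dv.
\]
For the second equality we used
$2m(\eta)q(\eta+\om)q(\eta-\om)=q(\eta+\om)+q(\eta-\om)$ and the symmetry
$\eta\mapsto-\eta$. As $r^2\le m(\om+v)\le3r^2(1+v^2)$, we get
\[
 J\le r^{2b-2}\int_\R(3+3v^2)^{(b-1)_+}q(v)\,dv\eqqcolon A_b\,r^{2b-2},
\]
and $A_b<\infty$ because $(b-1)_+<1/2$.
\end{proof}

\begin{lemma}\label{lem_time}
Let $-1/4<H<1/2$. For all $n\ge1$, $t,\ld>0$ and $x\in\R$,
\[
 \|f_{n,t,x}\|_{\cH^{\otimes n}}
 \le e^{\ld t}\ld^{-(1+H)n}\sup_{\om\in\R}\|\Phi_{n,\om}\|_\mu.
\]
The same bound holds with $\wt f$ and $\wt\Phi$ in place of $f$ and $\Phi$.
\end{lemma}

\begin{proof}
By \eqref{scaling} we may take $\ld=1$ and $x=0$, and
$\|f_{n,s,0}\|_{\cH^{\otimes n}}$ is nondecreasing in $s$. Apply Plancherel's
identity to \eqref{laplace} for fixed $\xi$, and then integrate in $\xi$:
\[
 \frac{e^{-2t}}2\|f_{n,t,0}\|_{\cH^{\otimes n}}^2
 \le\int_0^\infty e^{-2s}\|f_{n,s,0}\|_{\cH^{\otimes n}}^2\,ds
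 =\frac1{2\pi}\int_\R\frac{\|\Phi_{n,\om}\|_\mu^2}{1+\om^2}\,d\om
 \le\frac12\sup_\om\|\Phi_{n,\om}\|_\mu^2.
\]
The symmetrized case is identical.
\end{proof}

\section{Estimates for Brownian local times}\label{sec_occ}

In this section $-1/4<H<1/2$, and $\rho=\sfG_H^{(1+H)/2}$ as in
Lemma~\ref{lem_var}. We prove the estimate that fixes the constant in the upper
bound.

\begin{proposition}\label{prop_key}
For every $\theta>\rho$ there is $C<\infty$ such that
$\|\wt\Phi_{n,\om}\|_\mu\le C\theta^n$ for all $n\ge1$ and $\om\in\R$.
\end{proposition}

Let $B$ be a Brownian motion started at $0$ with generator $d^2/dx^2$, so that
$\E[e^{i\xi B_t}]=e^{-t\xi^2}$. Let $\tau$ be an independent exponential time
of mean one. The Fourier transform of the local time of $B$ is
\[
 \wh L_t(\xi)=\int_0^te^{i\xi B_s}\,ds.
\]
Let $(B',\tau',\wh L')$ be an independent copy of $(B,\tau,\wh L)$. For a
bounded symmetric Borel set $D\subset\R$, put
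\[
 Y_D\coloneqq\int_D\wh L_\tau(\xi)\,\ov{\wh L'_{\tau'}(\xi)}\,\mu(d\xi).
\]
This variable is real by symmetry, and $|Y_D|\le\mu(D)\tau\tau'$. We write
$\mu_R$ for the restriction of $\mu$ to $[-R,R]$, and $\|\cdot\|_{\mu_R}$ for
the norm of $L^2(\mu_R)$. Finally, let
\[
 Q_{n,\om}(\xi)\coloneqq\prod_{k=1}^nq(\om+\eta_k),
 \qquad\text{so that}\quad Q_{n,0}=\Phi_{n,0}.
\]
The proposition follows from two lemmas, which we prove afterwards.

\begin{lemma}\label{lem_kac}
For all $n\ge1$, $\om\in\R$ and $D$ as above,
\[
 \E\big[e^{i\om(B_\tau-B'_{\tau'})}\,Y_D^n\big]
 =q(\om)^2\,(n!)^2\int_{D^n}\wt Q_{n,\om}^{\,2}\,d\mu^{\otimes n}.
\]
\end{lemma}

\begin{lemma}\label{lem_exp}
If $R>0$ and $0<\kk<1/\rho$, then
$\E\big[\exp\big(\kk\|\wh L_\tau\|_{\mu_R}\big)\big]<\infty$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop_key}]
Fix $b\in(a,3/2)$. Choose $\kk\in(0,1/\rho)$ and then $R$ so that
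\begin{equation}\label{choice}
 \kk^{-2}+4A_bR^{a-b}\le\theta^2.
\end{equation}
Let $M\ge1$ be the expectation in Lemma~\ref{lem_exp}. Then
$\E[\|\wh L_\tau\|_{\mu_R}^n]\le M\,n!\,\kk^{-n}$. By Cauchy--Schwarz in
$L^2(\mu_R)$ and independence,
\begin{equation}\label{low}
 \|Y_{[-R,R]}\|_n\le M^{2/n}\kk^{-2}(n!)^{2/n}.
\end{equation}

Next let $D=\{R<|\xi|\le S\}$, on which $|\xi|^a\le R^{a-b}|\xi|^b$.
Lemmas~\ref{lem_kac} and~\ref{lem_res}, with $\om=0$ and with $2n$ in place of
$n$, give $\E[Y_D^{2n}]\le((2n)!)^2(A_bR^{a-b})^{2n}$. Since
$(2n)!\le4^n(n!)^2$,
\begin{equation}\label{high}
 \|Y_D\|_n\le\|Y_D\|_{2n}\le4A_bR^{a-b}(n!)^{2/n}.
\end{equation}
Minkowski's inequality and \eqref{choice}--\eqref{high} yield
$\E[|Y_{[-S,S]}|^n]\le M^2\theta^{2n}(n!)^2$ for every $S>R$. Insert this into
Lemma~\ref{lem_kac}, bound the phase by one, and let $S\uparrow\infty$. We
obtain
\[
 \|\wt Q_{n,\om}\|_\mu\le(1+\om^2)M\theta^n,\qquad\om\in\R.
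\]

By \eqref{factor},
$|\Phi_{n,\om}|=(Q_{n,\om}Q_{n,-\om})^{1/2}\le\frac12(Q_{n,\om}+Q_{n,-\om})$.
Averaging over permutations gives
$\|\wt\Phi_{n,\om}\|_\mu\le(1+\om^2)M\theta^n$. On the other hand, choose
$\om_0>0$ with $A_a(1+\om_0^2)^{a/2-1}\le\theta^2$. For $|\om|\ge\om_0$,
Lemma~\ref{lem_res} gives $\|\wt\Phi_{n,\om}\|_\mu\le\theta^n$. The proposition
follows with $C=(1+\om_0^2)M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_kac}]
For $0=s_0<s_1<\dots<s_n<t$, independence of the increments gives
\[
 \E\Big[e^{i\om B_t}\prod_{k=1}^ne^{i\xi_kB_{s_k}}\Big]
 =e^{-(t-s_n)\om^2}\prod_{k=1}^ne^{-(s_k-s_{k-1})(\om+\xi_k+\dots+\xi_n)^2}.
\]
The integral of this expression against $e^{-t}\,ds_1\cdots ds_n\,dt$ is
$q(\om)Q_{n,\om}(\xi_n,\dots,\xi_1)$. Summing over the $n!$ orderings of the
times, we find
\[
 \E\Big[e^{i\om B_\tau}\prod_{k=1}^n\wh L_\tau(\xi_k)\Big]
 =q(\om)\,n!\,\wt Q_{n,\om}(\xi).
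\]
Multiply this by the complex conjugate of the same identity for the primed
copy, and integrate over $D^n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_exp}]
Put $\gamma=\sfG_H(\kk)$, so that $0<\gamma<1$ by \eqref{G_scale}. We regard
$L^2(\mu_R)$ as a real Hilbert space, with inner product
$(v,w)=\operatorname{Re}\int v\ov w\,d\mu_R$. The vectors
$e_y(\xi)=e^{iy\xi}$ all have norm $m\coloneqq\mu([-R,R])^{1/2}$, and
$\wh L_t=\int_0^te_{B_s}\,ds$.

\smallskip
\noindent\emph{Step 1: linear functionals.}
We claim that there is $C_1<\infty$ such that
\begin{equation}\label{linear}
 \E\Big[\exp\Big(\kk\int_0^T(v,e_{x+B_s})\,ds\Big)\Big]
 \le C_1\sqrt T\,e^{\gamma T}
 \qquad\text{for all } T\ge1,\ x\in\R,\ \|v\|_{\mu_R}\le1.
\end{equation}
The potential $V(y)=\kk(v,e_{x+y})$ is continuous and bounded by
$K\coloneqq\kk m$. For $g\in W^{1,2}(\R)$,
\[
 \int_\R Vg^2\,dy=\kk\big(v,e_x\wh{g^2}\big)\le\kk\|g^2\|_\cH,
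\]
so $\Ld(V)\le\gamma$. By the Feynman--Kac formula,
$P_t\phi(y)=\E[e^{\int_0^tV(y+B_s)ds}\phi(y+B_t)]$ is the self-adjoint
semigroup generated by $d^2/dx^2+V$. Its norm on $L^2(\R)$ is therefore at most
$e^{\gamma t}$.

Let $r=2\sqrt K\,T$. Since $\PP(|B_T|>r)\le2e^{-r^2/(4T)}=2e^{-KT}$, the event
$\{|B_T|>r\}$ contributes at most $2$ to the expectation in \eqref{linear}. On
its complement, bound $V$ by $K$ during $[0,1]$ and use the Markov property at
time $1$. If $p_1$ is the density of $B_1$, this contribution is at most
\[
 e^K\langle p_1,P_{T-1}\ind_{[-r,r]}\rangle_{L^2}
 \le e^K\|p_1\|_{L^2}\sqrt{2r}\,e^{\gamma T}.
\]
This proves \eqref{linear}, with $C_1$ depending only on $K$.

\smallskip
\noindent\emph{Step 2: the norm.}
Since $\gamma<1$, we can fix $T\ge1$ so large that
\[
 \Theta\coloneqq e^{\kk m^2/2}\,C_1\sqrt T\,e^{\gamma T}<e^T.
\]
Define the smoothed norm $N(v)=(T^4+\|v\|_{\mu_R}^2)^{1/2}$. From
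$N(v+w)^2=N(v)^2+2(v,w)+\|w\|_{\mu_R}^2$ and the concavity of the square root,
\begin{equation}\label{smooth}
 N(v+w)\le N(v)+\Big(\frac v{N(v)},w\Big)+\frac{\|w\|_{\mu_R}^2}{2T^2}.
\end{equation}
Take $v=\wh L_{jT}$ and $w=\int_0^Te_{B_{jT+s}}\,ds$, where $j\ge0$ is an
integer. The last term of \eqref{smooth} is then at most $m^2/2$. The vector
$v/N(v)$ has norm at most one and is determined by the path up to time $jT$.
Conditioning on that path and applying \eqref{linear} with $x=B_{jT}$, we get
\[
 \E\big[e^{\kk N(\wh L_{(j+1)T})}\big]\le\Theta\,\E\big[e^{\kk N(\wh L_{jT})}\big],
 \qquad\text{hence}\qquad
 \E\big[e^{\kk N(\wh L_{jT})}\big]\le e^{\kk T^2}\Theta^j.
\]
The event $\{jT\le\tau<(j+1)T\}$ is independent of $B$ and has probability at
most $e^{-jT}$. On it, $\|\wh L_\tau\|_{\mu_R}\le N(\wh L_{jT})+mT$. Therefore
\[
 \E\big[e^{\kk\|\wh L_\tau\|_{\mu_R}}\big]
 \le e^{\kk T^2+\kk mT}\sum_{j\ge0}(\Theta e^{-T})^j<\infty.\qedhere
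\]
\end{proof}

\section{Proof of Theorem~\ref{thm_ham}: optimal solvability}\label{sec_solv}

Uniqueness was shown in Lemma~\ref{lem_S}.

\subsection{Nonexistence}

Suppose that $H\le-1/4$ and that $u$ is a solution. Let $k\in\cH^{\otimes2}$ be
the symmetric second chaos kernel of $u(1,0)$. Replace $h$ by $\ld h$ in
Lemma~\ref{lem_S} and compare the coefficients of $\ld^2$, using (b) and
\eqref{picard}. After polarization and \eqref{pairing}, we see that the Fourier
transforms of $k$ and $\wt f_{2,1,0}$ have the same $\mu^{\otimes2}$-integral
against every product of two test functions. They thus agree almost everywhere,
so $\|\wt f_{2,1,0}\|_{\cH^{\otimes2}}<\infty$.

Now $\wt f_{2,1,0}\in L^2(\R^2)$, and
$|\xi_1\xi_2|^{3/2}\le1+|\xi_1\xi_2|^a$ because $a\ge3/2$. Hence this norm is
also finite for $H=-1/4$, and we may assume $H=-1/4$. By \eqref{laplace},
Minkowski's inequality and \eqref{scaling},
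\[
 \|\wt\Phi_{2,0}\|_\mu
 \le\|\wt f_{2,1,0}\|_{\cH^{\otimes2}}\int_0^\infty e^{-t}t^{3/2}\,dt<\infty.
\]
However, $\wt\Phi_{2,0}\ge\frac12q(\xi_1)q(\xi_1+\xi_2)$. On the strip
$\{\xi_1\ge2,\ |\xi_1+\xi_2|\le1\}$, the function
$|\xi_1\xi_2|^{3/2}\wt\Phi_{2,0}^{\,2}$ is therefore at least a positive
multiple of $1/\xi_1$, which is not integrable there. This is a contradiction.
\qed

\subsection{Construction of the solution}

Let $-1/4<H<1/2$. Lemma~\ref{lem_res} with $b=a$ gives
$\sup_\om\|\Phi_{n,\om}\|_\mu\le C^n$. Taking $\ld=n/t$ in
Lemma~\ref{lem_time} and using $n!\le n^n$, we obtain
\begin{equation}\label{crude}
 \sqrt{n!}\,\|f_{n,t,x}\|_{\cH^{\otimes n}}
 \le\big(C\,t^{1+H}n^{-\frac12-H}\big)^n.
\end{equation}
Hence
\begin{equation}\label{chaos}
 u(t,x)\coloneqq1+\sum_{n\ge1}I_n(f_{n,t,x})
\end{equation}
converges in $L^2(\Omega)$, uniformly on each strip $[0,T]\times\R$. The
function $\wh f_{n,t,x}(\xi)$ is continuous in $(t,x)$ for each $\xi$, and so is
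its norm, by \eqref{scaling}. Thus it is continuous in $L^2(\mu^{\otimes n})$.
It follows that $u$ is continuous in $L^2(\Omega)$, and we take a jointly
measurable version. Continuity and boundedness on strips also ensure that the
Bochner integrals in Definition~\ref{def_sol} exist.

We check condition (i). Clearly $u(0,x)=1$. By \eqref{crude}, as
$t\downarrow0$ and uniformly in $x$, we have $\|u(t,x)-1\|_2=O(t^{1+H})$, and
the terms with $n\ge2$ in \eqref{chaos} have total norm $O(t^{2+2H})=o(t)$. The
first chaos kernel of $\int_\R\varphi(x)(u(t,x)-1)\,dx$ is
$\int_0^tG_s*\varphi\,ds$. Its $\cH$-norm is at most
$\frac12t^2\|\varphi\|_\cH$, because $|\wh G_s|\le s$. This proves (i).

For conditions (ii) and (iii), let $v=\sum_{n\ge1}I_{n-1}(f_{n,t,x})$. By
\eqref{crude} and (c), $v\in\Dom\delta$ and $\delta(v)=u(t,x)-1$. It remains to
identify $v$ with $\Psi_{t,x}$. From (b), \eqref{pairing} and \eqref{picard} we
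have $\E[u(s,y)\cZ_h]=w_h(s,y)$. Hence, for $h,\phi\in\cS(\R)$,
\begin{align*}
 \E\big[\cZ_h\langle v,\phi\rangle_\cH\big]
 &=\sum_{n\ge1}\langle f_{n,t,x},h^{\otimes(n-1)}\otimes\phi\rangle_{\cH^{\otimes n}}\\
 &=\int_0^t\!\int_\R G_{t-s}(x-y)w_h(s,y)V_\phi(y)\,dy\,ds
 =\E\Big[\cZ_h\int_\R\Psi_{t,x}V_\phi\,dy\Big].
\end{align*}
Since the $\cZ_h$ are total,
$\langle v,\phi\rangle_\cH=\int_\R\Psi_{t,x}V_\phi\,dy$ almost surely. Let
$\phi$ run through a countable dense subset of $\cS(\R)$. By \eqref{pairing},
almost surely $\wh\Psi_{t,x}=\wh v$ almost everywhere. Thus $u$ is a solution.
\qed

\section{Proof of Theorem~\ref{thm_mom}: sharp lower and upper moment bounds}
\label{sec_mom}

Let $-1/4<H<1/2$ and $p\ge2$. The case $t=0$ of \eqref{mom_bounds} is trivial,
so let $t>0$. Translation by $x$ is an orthogonal transformation of $\cH$ whose
tensor powers send $f_{n,t,0}$ to $f_{n,t,x}$. By \eqref{chaos}, the law of
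$u(t,x)$ therefore does not depend on $x$. Both bounds will reduce to the
supremum \eqref{K_var}.

\subsection{Sharp lower bound}

Fix $\kk>0$. Take $g\in C_c^\infty(\R)$ with $\|g\|_{L^2}=1$ and
$\gamma\coloneqq\kk\|g^2\|_\cH-\|g'\|_{L^2}^2>0$, and set
$h=\kk g^2/\|g^2\|_\cH$. By \eqref{pairing},
$\int_\R V_hg^2\,dy=\kk\|g^2\|_\cH$, so $\Ld(V_h)\ge\gamma$. Since
$\|h\|_\cH=\kk$, the norm of $\cZ_h$ in $L^{p/(p-1)}(\Omega)$ is
$\exp\big(\frac{\kk^2}{2(p-1)}\big)$. Lemma~\ref{lem_wave},
Lemma~\ref{lem_S} and H\"older's inequality give
\[
 \tfrac12e^{t\sqrt\gamma}\le\sup_{y\in\R}\big|\E[u(t,y)\cZ_h]\big|
 \le\|u(t,x)\|_p\exp\Big(\frac{\kk^2}{2(p-1)}\Big).
\]
By Lemma~\ref{lem_var} we may let $\gamma$ tend to $\sfG_H(\kk)$. Taking the
supremum over $\kk$ and using \eqref{K_var} proves the lower bound in
\eqref{mom_bounds}. \qed

\subsection{Sharp upper bound}

Fix $\beta>1$. Lemma~\ref{lem_time} and Proposition~\ref{prop_key}, with
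$\theta=\beta\rho$, give
\[
 \|\wt f_{n,t,x}\|_{\cH^{\otimes n}}
 \le C\,e^{\ld t}\big(\beta\rho\,\ld^{-(1+H)}\big)^n
 \qquad\text{for all }\ld>0.
\]
We take $\kk=\sqrt{n(p-1)}$ and
\[
 \ld=(\beta^2\rho\kk)^{\frac1{1+H}}=\beta^{\frac2{1+H}}\sqrt{\sfG_H(\kk)},
\]
so that $\beta\rho\ld^{-(1+H)}=1/(\beta\kk)$. By (a) and the inequality
$n!\le en(n/e)^n$,
\begin{align*}
 \|I_n(f_{n,t,x})\|_p
 &\le C\sqrt n\,\beta^{-n}e^{\ld t-n/2}\\
 &=C\sqrt n\,\beta^{-n}
 \exp\Big(\beta^{\frac2{1+H}}\,t\sqrt{\sfG_H(\kk)}-\frac{\kk^2}{2(p-1)}\Big)
 \le C\sqrt n\,\beta^{-n}\exp\big(\beta^{\frac4{2H+1}}\,\sfK_Ht_{p,H}\big).
\end{align*}
The last step is \eqref{K_var} at time $\beta^{2/(1+H)}t$. The constant $C$
depends only on $H$ and $\beta$. Sum over $n$ in \eqref{chaos}, and choose
$\beta$ with $\beta^{4/(2H+1)}\sfK_H=\sfK_H+\eps$. This proves the upper bound
in \eqref{mom_bounds}, and with it Theorem~\ref{thm_mom}. \qed

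\begin{thebibliography}{CDST25}

\bibitem[BCC22]{BCC22}
R.M.~Balan, L.~Chen, and X.~Chen,
{\it Exact asymptotics of the stochastic wave equation with time-independent
noise,}
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{58} (2022), no.~3,
1590--1620.

\bibitem[BCW26]{BCW26}
R.M.~Balan, L.~Chen, and J.~Wang,
{\it Exact super-exponential moment growth for the one-dimensional hyperbolic
Anderson model: Skorohod regime,}
arXiv:2611.37647 (2026).

\bibitem[BY24]{BY24}
R.M.~Balan and W.~Yuan,
{\it Hyperbolic Anderson model with time-independent rough noise: Gaussian
fluctuations,}
Electron. J. Probab. \textbf{29} (2024), Paper No.~177.

\bibitem[Che07]{Che07}
X.~Chen,
{\it Large deviations and laws of the iterated logarithm for the local times of
additive stable processes,}
Ann. Probab. \textbf{35} (2007), no.~2, 602--648.

\bibitem[Che17]{Che17}
X.~Chen,
{\it Moment asymptotics for parabolic Anderson equation with fractional
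time-space noise: in Skorokhod regime,}
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53} (2017), no.~2, 819--841.

\bibitem[CDST25]{CDST25}
X.~Chen, A.~Deya, J.~Song, and S.~Tindel,
{\it Solving the hyperbolic Anderson model 1: Skorohod setting,}
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{61} (2025), no.~3,
1794--1814.

\bibitem[HLN16]{HLN16}
J.~Huang, K.~L\^e, and D.~Nualart,
{\it Large time asymptotics for the parabolic Anderson model driven by space
and time correlated noise,}
arXiv:1607.00682 (2016).

\bibitem[MV16]{MV16}
C.~Mukherjee and S.R.S.~Varadhan,
{\it Brownian occupation measures, compactness and large deviations,}
Ann. Probab. \textbf{44} (2016), no.~6, 3934--3964.

\bibitem[NP12]{NP12}
I.~Nourdin and G.~Peccati,
{\it Normal approximations with Malliavin calculus: From Stein's method to
universality,}
Cambridge Tracts in Mathematics, vol.~192, Cambridge University Press, 2012.

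\bibitem[Nua06]{Nua06}
D.~Nualart,
{\it The Malliavin calculus and related topics,}
second edition, Springer, Berlin, 2006.

\bibitem[Pin94]{Pin94}
I.~Pinelis,
{\it Optimum bounds for the distributions of martingales in Banach spaces,}
Ann. Probab. \textbf{22} (1994), no.~4, 1679--1706.

\bibitem[RS15]{RS15}
A.~Rakhlin and K.~Sridharan,
{\it On equivalence of martingale tail bounds and deterministic regret
inequalities,}
arXiv:1510.03925 (2015).

\bibitem[WXZ26]{WXZ26}
X.~Wang, P.~Xia, and G.~Zheng,
{\it Hyperbolic Anderson model with time-independent rough noise: solvability
and exact asymptotics,}
arXiv:2611.37469 (2026).

\end{thebibliography}
\end{document}
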